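# Small polaron formation in the Su-Schrieffer-Heeger chain: The exact criterion and its first quantum correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a single electron self-traps in the infinite Su-Schrieffer-Heeger chain with dispersionless optical phonons. For a static lattice, a sum-of-squares identity shows that the threshold is exactly $\lambda=g^2/(2t\omega)=1/4$. Above it, every ground state contains a bond with inverted hopping. For quantum phonons we obtain the lowest band to order $\omega$ and prove that the self-trapping line is
$$\lambda_c=\frac14+\frac{\sqrt{\sqrt5-2}}{4}\,\frac{\omega}{t}+o(\omega/t).$$
Below this line the quasiparticle weight and the mass tend to their bare values. Just above it, the weight, the bandwidth and the inverse mass are exponentially small in $t/\omega$. Bounds valid at every frequency show that a large phonon cloud also requires $g/\omega\gg1$.

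## I. INTRODUCTION

An electron coupled to a lattice can remain nearly free, or it can become trapped in the deformation that it produces. For the Holstein coupling to the local density [1], the competition between these states has long been studied in the static limit [2,3]. Less is known for the Su-Schrieffer-Heeger (SSH) coupling [4], where the ions modulate the hopping.

Capone, Grilli and Stephan [5] proposed that the SSH chain with optical phonons becomes polaronic when $\lambda=g^2/(2t\omega)$ exceeds a constant, whatever the ratio $\omega/t$. They obtained $\lambda_c\approx0.2$ from four-site clusters and $0.25$ from a two-site estimate. In static calculations they saw no polarons before a hopping integral changed sign. Variational studies followed [6].

Marchand *et al.* [7] later found numerically that the ground-state momentum leaves zero at a sharp critical coupling. They derived the value $\lambda=1/8$, in the present units, for $\omega\to\infty$, and reported that simulations become very difficult for $\omega<0.3\,t$. Related numerical work treats two dimensions [8], acoustic phonons [9], and hopping inversion at finite density [10]. To our knowledge, neither the threshold of the infinite chain at small $\omega/t$ nor its frequency dependence has been derived. We obtain both here, with proofs.

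We set $t=1$ and measure energies from the bottom of the bare band. The Hamiltonian on $\ell^2(\mathbb Z)\otimes\mathcal F$, with $\mathcal F$ the phonon Fock space, is
$$H=2-\sum_j\big[1+g(x_{j+1}-x_j)\big]B_j+\omega N. \tag{1}$$
Here $B_j=|j\rangle\langle j+1|+\mathrm{h.c.}$, $x_j=a_j+a_j^\dagger$, and $N=\sum_j n_j$ with $n_j=a_j^\dagger a_j$. The sign of $g$ is immaterial. We use
$$\mu=4\lambda=2g^2/\omega,\qquad \alpha=g/\omega,\qquad \rho=\sqrt{\sqrt5-2}\approx0.486 .$$
The parameter $\mu$ is the coupling constant of Ref. [7].

Let $H(k)$ be the Hamiltonian at total momentum $k\in[-\pi,\pi]$, and let $E(k)$ be the bottom of its spectrum. The quasiparticle weight $Z(k)$ is the squared norm of the projection of the bare electron state on the eigenspace at $E(k)$. The effective mass is given by $m/m^*=E''(0)/2$.

**Theorem 1.** *For a static lattice, the undistorted chain is the only ground state if $\mu<1$. At $\mu=1$ the only additional ground states are dimers, in which the electron is shared equally by two adjacent sites. If $\mu>1$, ground states exist, have energy at most $1-\mu$, and each contains a negative hopping integral.*

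**Theorem 2.** *Let $\omega\to0$ with $0\le\mu\le1+O(\omega)$. Then, uniformly in $k$,*
$$E(k)=-\mu\omega+\min\{k^2,\ \omega,\ \rho\omega+1-\mu\}+o(\omega). \tag{2}$$

**Theorem 3.** *Fix $\eta\in(0,\rho)$ and $\Lambda>1$.*

*(a) Let $0\le\mu\le1+(\rho-\eta)\omega$. For small $\omega$, the only global minimum of $E(k)$ is at $k=0$. As $\omega\to0$, $Z(0)\to1$ and $m^*/m\to1$, uniformly in $\mu$.*

*(b) There are $c,\delta>0$ with the following property. For small $\omega$ and $1+(\rho+\eta)\omega\le\mu\le\Lambda$, one has $Z(k)\le e^{-c/\omega}$ for all $k$. If also $\mu\le1+\delta$, then for all $k$*
$$|E(k)-E(0)|+|E''(k)|\le e^{-c/\omega}.$$

**Theorem 4.** *There is an absolute constant $C$ such that, for all $\omega>0$, every normalized state of energy at most $\min(0,1-\mu)$ satisfies $\langle N\rangle\le64\alpha^2$ and*
$$\langle N\rangle\le\frac{C}{1-\mu}\quad(\mu<1),\qquad \langle N\rangle\ge\frac{(1-1/\mu)^2}{16}\,\alpha^2\quad(\mu>1).$$
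*In particular, this holds for every ground state.*

These results have a simple interpretation. Virtual phonons lower the energy of a free electron by $\mu\omega$. A dimer has static energy $1-\mu$, and it softens two lattice modes from $\omega$ to $\rho\omega$, which changes the zero-point energy by $(\rho-1)\omega$. The two levels cross at $\mu=1+\rho\omega$, to first order in $\omega$. The work lies in showing that no other state competes and that these energies are correct to order $\omega$ on an infinite lattice.

Several tools are borrowed. We use concentration compactness [3,11], coherent-state lower bounds in the manner of Lieb and Thomas [12], and localization and exponential estimates for multiple wells [13]. Zero-point corrections to the static energy were established for the confined Fröhlich polaron in Ref. [14]. Compact states bounded by vanishing hoppings are known in other nonlinear lattices [15].

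## II. A FIRST INSIGHT FROM THE STATIC LATTICE

Write $K=2-\sum_jB_j$ and $O_j=B_{j-1}-B_j$, so that
$$H=K+\omega N+V,\qquad V=-g\sum_jx_jO_j .$$
Replacing $\sqrt\omega\,a_j$ by complex numbers $z_j$, with $z\in\ell^2$, gives the static energy
$$U_\mu(z)=\|z\|^2+\inf\operatorname{spec}h(z),\qquad h(z)=2-\sum_jJ_jB_j,$$
with hoppings $J_j=1+\sqrt{2\mu}\,\mathrm{Re}(z_{j+1}-z_j)$.

Since $h(z)$ is real, real wave functions $\varphi$ suffice. Put
$$b_j=2\varphi_j\varphi_{j+1},\quad O(\varphi)_j=b_{j-1}-b_j,\quad Q(\varphi)=\|O(\varphi)\|^2,\quad K(\varphi)=\sum_j(\varphi_{j+1}-\varphi_j)^2 .$$
Completing the square gives
$$U_\mu(z)=\inf_{\|\varphi\|=1}\Big\{K(\varphi)-\tfrac\mu2Q(\varphi)+\big\|z-\sqrt{\mu/2}\,O(\varphi)\big\|^2\Big\}. \tag{3}$$

### A. An exact identity

Let $\|\varphi\|=1$. Let $p_e$ and $p_o$ be the weights of $\varphi$ on even and odd sites, and define
$$u=\sum_{j\text{ even}}b_j,\qquad v=\sum_{j\text{ odd}}b_j,\qquad S_m=\sum_j(\varphi_j\varphi_{j+m}-\varphi_{j+1}\varphi_{j+1+m})^2 .$$
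Then $K=2-u-v$ and $Q=4S_1$. Expanding the square gives
$$S_m=2\sum_j\varphi_j^2\varphi_{j+m}^2-\tfrac12\sum_jb_jb_{j+m}.$$
Summing over positive odd $m$ counts each even-odd pair once, so $\sum_{m\text{ odd}}S_m=2p_ep_o-uv/2$. Since $1-4p_ep_o=(p_e-p_o)^2$, we obtain
$$\boxed{\,K-\tfrac12Q=(1-u)(1-v)+(p_e-p_o)^2+2\sum_{m=3,5,\dots}S_m\,} \tag{4}$$

Every term on the right is nonnegative, because $1-u=\sum_{j\text{ even}}(\varphi_{j+1}-\varphi_j)^2$, and likewise for $1-v$. By homogeneity, every real $\varphi\in\ell^2$ satisfies
$$Q(\varphi)\le2\|\varphi\|^2K(\varphi). \tag{5}$$

Suppose that (4) vanishes. For odd $m\ge3$, the product $\varphi_j\varphi_{j+m}$ is then independent of $j$ and summable, hence zero. Also $u=1$ or $v=1$. If $u=1$, then $\varphi_{2j}=\varphi_{2j+1}$ for all $j$. Two distinct nonzero pairs would give a nonzero product at an odd distance of at least three, so there is only one pair. The case $v=1$ is the same.

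Thus (4) vanishes exactly on the dimers $\varphi=\pm(e_j+e_{j+1})/\sqrt2$, for which $K=1$ and $Q=2$.

### B. The threshold and the inversion of the hopping

By (3) and (4), $U_1\ge0$. We shall see that its zero set is
$$\mathcal Z=\{0\}\cup\{z^{(j)}:j\in\mathbb Z\},\qquad z^{(j)}=(e_{j+1}-e_j)/\sqrt2 .$$
The definition of $U_\mu$ gives, for bounded $\mu$,
$$U_\mu\ge\tfrac12\|z\|^2-C,\qquad |U_\mu-U_1|\le C|\mu-1|\,\|z\|,$$
$$U_\mu\ge\sqrt\mu\,U_1+(1-\sqrt\mu)\|z\|^2\quad(\mu\le1). \tag{6}$$

We need one compactness observation. Let $\varphi_n$ be normalized, with $Q(\varphi_n)$ bounded away from zero. Since $Q(\varphi)\le16\max_j\varphi_j^2$, after translations a subsequence converges weakly to some $\varphi\ne0$. Put $s=\|\varphi\|^2$ and $r_n=\varphi_n-\varphi$. As $r_n\to0$ pointwise, the cross terms disappear, so $\|r_n\|^2\to1-s$ and
$$K(\varphi_n)=K(\varphi)+K(r_n)+o(1),\qquad Q(\varphi_n)=Q(\varphi)+Q(r_n)+o(1). \tag{7}$$

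**Lemma 1.** *If $U_1(z_n)\to0$, then $\operatorname{dist}(z_n,\mathcal Z)\to0$.*

*Proof.* By (3) there are normalized $\varphi_n$ with $K(\varphi_n)-Q(\varphi_n)/2\to0$ and $z_n-O(\varphi_n)/\sqrt2\to0$. Along a subsequence with $Q(\varphi_n)\to0$, we have $z_n\to0$. Otherwise (5) and (7) give $0\ge(1-s)K(\varphi)$. Hence $s=1$, the convergence is strong, and $\varphi$ is a dimer. ∎

*Proof of Theorem 1.* The statements for $\mu\le1$ follow from (4), (6) and Lemma 1.

For $\mu>1$, the dimer gives $I=\inf U_\mu\le1-\mu<0$. Scaling shows that $K(\varphi)-\mu Q(\varphi)/2\ge\|\varphi\|^4I$ whenever $\|\varphi\|\le1$. For a minimizing sequence, (7) then gives $I\ge[s^2+(1-s)^2]I$. Thus $s=1$ and the infimum is attained.

Suppose that a minimizer $z$ has all $J_j\ge0$. The essential spectrum of $h(z)$ is $[0,4]$ and $U_\mu(z)<0$, so $h(z)$ has a ground state, which may be chosen nonnegative. Then all $b_j\ge0$, and
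$$\tfrac12Q=\sum_jb_j^2-\sum_jb_jb_{j+1}\le\sum_jb_j^2\le4p_ep_o\le1 .$$
Equations (3) and (4) now give $U_\mu(z)\ge1-\mu$. Equality must hold, so $\varphi$ is a dimer and $z=\sqrt{\mu/2}\,O(\varphi)$. But the two bonds next to that dimer have $J=1-\mu<0$, a contradiction. ∎

## III. ANALYSIS OF THE DYNAMICAL LATTICE

Until Sec. III E we take $\omega$ small and $\mu\le\Lambda$. Constants $C,c>0$ may depend on $\Lambda$ and on auxiliary parameters already fixed, but not on $\omega$, $\mu$ or $k$. We denote the $n$th min-max level of an operator $A$ by $\ell_n(A)$.

In the frame of the electron, $H(k)$ acts on $\mathcal F$. Let $S$ be the phonon shift, with $Sa_jS^\dagger=a_{j+1}$, and put $T=e^{ik}S$, $D=T-1$ and $\nabla=T-T^\dagger$. Then
$$H(k)=K+\omega N+V,\qquad K=D^\dagger D,\qquad V=g(x_0\nabla+\nabla^\dagger x_0).$$
The bare electron is the vacuum $\Omega$. A translation-invariant operator inequality on the full space holds at almost every $k$, and hence at every $k$ by continuity.

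Since $\|\nabla\|\le2$ and $\nabla$ commutes with $N$, normalized states satisfy
$$|\langle V\rangle|\le8g\langle N\rangle^{1/2}. \tag{8}$$
In particular, $H\ge-8\mu$ and $H\ge\omega N/2-C$.

### A. The barrier between the two regimes

We describe the lattice by the commuting variables $\nu=(\omega n_j)_j\in\ell^1$. Their classical counterpart is $|z|^2=(|z_j|^2)_j$. Lipschitz constants refer to the $\ell^1$ norm.

**Lemma 2.** *Let $F$ be Lipschitz and $\beta$ real. If $U_\mu(z)\ge F(|z|^2)+2\beta\,\mathrm{Re}(z_1-z_0)$ for all $z$, then*
$$H\ge F(\nu)+\beta\sqrt\omega\,(x_1-x_0)-C\omega^{1/4}(1+\omega N).$$

*Proof.* Localize the electron by a partition $\sum_m\theta_m(j)^2=1$, with supports of length $O(L)$ and gradients $O(1/L)$. This costs at most $CL^{-2}(1+\omega N)^{1/2}$.

For each $m$, let $\mathcal I$ consist of the support of $\theta_m$ and the sites $0,1$. The localized operator commutes with $n_j$ for $j\notin\mathcal I$. Fix these occupation numbers and put $z_j=\sqrt{\nu_j}$ there.

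For the modes in $\mathcal I$, use the resolution of the identity by coherent states with $\sqrt\omega\,a_j|z\rangle=z_j|z\rangle$. Integration against $|z\rangle\langle z|$ sends $2\,\mathrm{Re}\,z_j$ to $\sqrt\omega\,x_j$, and $|z_j|^2$ to $\nu_j+\omega$. It sends $F(|z|^2)$ to the diagonal operator obtained by replacing $\nu_j$, for $j\in\mathcal I$, by $\omega\Gamma_j$ and averaging. Here $\Gamma_j$ is a gamma variable with mean and variance $n_j+1$. This operator differs from $F(\nu)$ by at most
$$C\omega\sum_{j\in\mathcal I}(n_j+2)^{1/2}\le C(\omega L)^{1/2}(\omega N+\omega L)^{1/2}.$$
Integrate the assumed inequality, sum over $m$, and take $L\simeq\omega^{-1/2}$. ∎

Let $\nu^{(j)}=|z^{(j)}|^2$, and let $d(\nu)$ be the $\ell^1$ distance from $\nu$ to the set $\{0\}\cup\{\nu^{(j)}\}$. The points of this set are at mutual distance at least one.

Fix $\varepsilon\in(0,1/4)$. By Lemma 1 and (6), the hypothesis of Lemma 2 holds with $\beta=0$ and
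$$F=c\min\{(d-\varepsilon/4)_+,\ \varepsilon/4\}-C(\mu-1)_+ .$$
The error term is absorbed using $\omega N\le2H+C$. Hence there is $\gamma>0$ such that, for small $\omega$ and small $(\mu-1)_+$,
$$H\ge\gamma\quad\text{on states supported in }\{d\ge\varepsilon/2\}. \tag{9}$$

The set $\{d\le\varepsilon\}$ consists of a free region $\{\omega N\le\varepsilon\}$ and one region around each $\nu^{(j)}$. The interaction $V$ does not connect different regions.

Let $H_f(k)$ be the compression of $H(k)$ to the free region. Let $H_d$ be the compression of $H$, on the full space, to $\{\|\nu-\nu^{(0)}\|_1\le\varepsilon\}$. The dimer regions are disjoint translates of one another. The compression of $H(k)$ to $\{d\le\varepsilon\}$ is therefore unitarily equivalent to $H_f(k)\oplus H_d$, where *$H_d$ does not depend on $k$*.

In the occupation basis, each row of $V$ has at most eight nonzero entries. Each is bounded by $g(N+1)^{1/2}$ and changes $\nu$ by $\omega$ in $\ell^1$. If $G(\nu)$ is Lipschitz and constant for $\omega N\ge3$, the Schur test gives $\|[G,[G,H]]\|\le C\omega^2$.

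Choose such functions of $d$ with $\chi^2+\tilde\chi^2=1$, supported in $d\le\varepsilon$ and $d\ge\varepsilon/2$ respectively. The localization formula
$$H=\chi H\chi+\tilde\chi H\tilde\chi+\tfrac12[\chi,[\chi,H]]+\tfrac12[\tilde\chi,[\tilde\chi,H]],$$
together with (9) and the min-max principle, gives
$$\ell_n\big(H_f(k)\oplus H_d\oplus\gamma\big)-C\omega^2\ \le\ \ell_n(H(k))\ \le\ \ell_n\big(H_f(k)\oplus H_d\big). \tag{10}$$
Here the level $\gamma$ has infinite multiplicity. For eigenvectors the separation is much more accurate.

**Lemma 3.** *Let $H(k)\Psi=E\Psi$ with $\|\Psi\|=1$, and let $q(\nu)$ be either $d(\nu)$ or $\omega N$. Suppose that $H(k)-E\ge\gamma'>0$ on states supported in $\{|q-\varepsilon|<\varepsilon/2\}$, with $\gamma'$ independent of $\omega$. Let $\Psi'$ be the restriction of $\Psi$ to the free region or, when $q=d$, to the dimer regions or to $\{d>\varepsilon\}$. Then*
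$$\|(H(k)-E)\Psi'\|\le e^{-c/\omega}.$$

*Proof.* Put $r=(\varepsilon/2-|q-\varepsilon|)_+$ and $G=e^{\kappa r/\omega}-1$, with $0<\kappa<1$. The eigenvalue equation and the Schur test give
$$\gamma'\|G\Psi\|^2\le\langle G\Psi,(H-E)G\Psi\rangle=-\tfrac12\langle\Psi,[G,[G,V]]\Psi\rangle\le C\kappa^2\|(G+1)\Psi\|^2 .$$
For a small fixed $\kappa$ this implies $\|G\Psi\|\le1$. Thus $\Psi$ is exponentially small on $\{|q-\varepsilon|\le\omega\}$. Only this layer contributes to the commutator of $V$ with the projections in question. ∎

### B. The nearly free electron

Put $W=(1+T)x_0$. Since $\nabla=(1+T^\dagger)D$, we have $V=g(W^\dagger D+D^\dagger W)$. Hence, for $0\le s<1$ and $\sigma=\sqrt{1-s}$,
$$K+V=sK+(\sigma D+gW/\sigma)^\dagger(\sigma D+gW/\sigma)-\frac{g^2}{1-s}W^\dagger W. \tag{11}$$

**Lemma 4.** *For each $\eta'\in(0,1)$ there is $\theta>0$ such that, for all sufficiently small $\varepsilon$, on states with $\omega N\le2\varepsilon$,*
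$$H(k)\ge\theta K+(1-\eta')\big[(2-2\cos k)|\Omega\rangle\langle\Omega|+\omega N\big]-(\mu+\eta')\omega .$$

*Proof.* Let $\psi$ be normalized, let $0<s\le1/2$, and put $n_{\rm loc}=n_{-1}+n_0+n_1$. The commutation relations give
$$\|(1+T)a_0^\dagger\psi\|^2=2+2\langle n_0\rangle+2\,\mathrm{Re}\langle a_1\psi,Ta_{-1}\psi\rangle .$$
Therefore $\|W\psi\|^2\le2+s+Cs^{-1}\langle n_{\rm loc}\rangle$.

In the square in (11), keep only the vacuum component,
$$\sigma(e^{ik}-1)\langle\Omega,\psi\rangle+(g/\sigma)(1+e^{ik})\langle\Omega,a_0\psi\rangle .$$
Using $2g^2=\mu\omega$, we obtain
$$\langle H(k)\rangle\ge s\langle K\rangle+(1-s)^2(2-2\cos k)|\langle\Omega,\psi\rangle|^2+\omega\langle N\rangle-(\mu+Cs)\omega-\frac{C\omega}{s}\langle n_{\rm loc}\rangle .$$

To control the last term, return to the full space and write $\Psi=(\Psi_i)_i$, where $i$ is the electron position. Any Hilbert-space-valued sequence obeys
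$$\sup_i\|f_i\|^2\le2\|f\|\,\|Df\|\le s^2\|f\|^2+s^{-2}\|Df\|^2,$$
where $Df$ is the forward difference. Apply this to $f=a_l\Psi$ and sum over $l$. For each fixed $j$,
$$\sum_i\|a_{i+j}\Psi_i\|^2\le s^2\langle N\rangle+s^{-2}\langle NK\rangle .$$
In the frame of the electron this gives $n_{\rm loc}\le3s^2N+3s^{-2}NK$. The last term is therefore at least $-Cs\omega\langle N\rangle-Cs^{-3}\varepsilon\langle K\rangle$. Choose $s$ small, and then $\varepsilon\ll s^4$. ∎

**Lemma 5.** *Uniformly for $|k|\le\sqrt\omega$, $E(k)\le k^2-\mu\omega+o(\omega)$. For all $k$ and $k'$, $E(k)\le E(k')+\omega$.*

*Proof.* The range of $S-1$ is dense in the one-phonon space. Given $\eta'>0$, fix a one-phonon vector $f$ with $\|(S-1)f+(1+S)a_0^\dagger\Omega\|\le\eta'$. For $\psi=\Omega+gf$,
$$(D+gW)\psi=(e^{ik}-1)\Omega+g(Df+W\Omega)+g^2Wf .$$
The middle term is orthogonal to the other two. Also $\|W\psi\|^2\ge\|W\Omega\|^2=2$, $\|\psi\|^2=1+O(\omega)$ and $\omega\langle N\rangle=O(\omega^2)$. Equation (11) with $s=0$ gives
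$$E(k)\le k^2-\mu\omega+C\eta'^2\omega+o(\omega).$$
Since $\eta'$ is arbitrary, the first claim follows.

For the second, take a trial state for $H(k')$ with finitely many phonons on finitely many sites. Add one phonon in a normalized plane wave of momentum $k-k'$, supported on $[L,2L]$. As $L\to\infty$, the energy of this state under $H(k)$ tends to the original energy plus $\omega$. ∎

### C. The self-trapped electron

At $\mu=1$ and $z=z^{(0)}$, the hoppings are $J_0=3$, $J_{\pm1}=0$, and $J_j=1$ otherwise. The chain splits into a dimer and two free half-lines. The ground state $\varphi=(e_0+e_1)/\sqrt2$ of $h(z^{(0)})$ has energy $-1$, and the remaining spectrum is nonnegative.

Let $R$ be the reduced resolvent at this eigenvalue. Its diagonal element at the end of either half-line solves $\zeta=1/(3-\zeta)$, so $\zeta=(3-\sqrt5)/2$. Define $M_{ij}=\langle O_i\varphi,RO_j\varphi\rangle$, and put $p_1=(e_0-e_{-1})/\sqrt2$ and $p_2=(e_2-e_1)/\sqrt2$. For real $w$,
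$$\sum_jw_jO_j\varphi=(w_1-w_0)\varphi+(p_1\cdot w)\,e_{-1}+(p_2\cdot w)\,e_2 .$$
It follows that
$$M=\zeta\,(p_1p_1^T+p_2p_2^T),\qquad U_1(z^{(0)}+w)=\|w\|^2-2\,w\cdot Mw+O(\|w\|^3). \tag{12}$$
The quadratic form has eigenvalue $1-2\zeta=\rho^2$ on $p_1$ and $p_2$, and eigenvalue $1$ on their complement.

By the implicit function theorem, $z^{(0)}$ continues to a real critical point $z_\mu$ of $U_\mu$ for $\mu$ near $1$. Let $\varphi_\mu$, $R_\mu$ and $M_\mu$ be the corresponding quantities. Then $z_\mu=\sqrt{\mu/2}\,O(\varphi_\mu)$, and since $\partial_\mu U_\mu(z^{(0)})=-1$ at $\mu=1$,
$$E_d(\mu):=U_\mu(z_\mu)=1-\mu+O\big((\mu-1)^2\big).$$
The map $e_j\mapsto O_j\varphi$ has Hilbert-Schmidt norm at most $C\|\varphi\|$ and is linear in $\varphi$. Hence $M_\mu\to M$ in trace norm as $\mu\to1$.

**Lemma 6.** *For fixed $\varepsilon$, as $(\mu,\omega)\to(1,0)$,*
$$\ell_1(H_d)=E_d(\mu)+(\rho-1)\omega+o(\omega),\qquad \ell_2(H_d)\ge\ell_1(H_d)+\rho\omega-o(\omega).$$

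*Proof.* Introduce shifted operators $\tilde a_j=a_j-z_{\mu,j}/\sqrt\omega$, their number operator $\tilde N$, and $y_j=\tilde a_j+\tilde a_j^\dagger$. Let $A=h(z_\mu)-\inf\operatorname{spec}h(z_\mu)$. Exactly,
$$H-E_d(\mu)=A+\omega\tilde N-gY,\qquad Y=\sum_jy_j\big(O_j-O(\varphi_\mu)_j\big). \tag{13}$$
The operator $Y$ has zero electronic expectation in $\varphi_\mu$, and $\|Y\Psi\|\le C\|(\tilde N+1)^{1/2}\Psi\|$. For a phonon state $\xi$,
$$\langle Y\varphi_\mu\xi,\,R_\mu Y\varphi_\mu\xi\rangle=\langle\xi,\,y\cdot M_\mu y\,\xi\rangle .$$

The comparison operator is $\mathcal Q=\tilde N-\frac12\,y\cdot My$. By (12), it has two modes of frequency $\rho$, and all others have frequency $1$. Its first two levels are $\rho-1$ and $2\rho-1$, and $\tilde N+1\le C(\mathcal Q+1)$. Moreover,
$$\pm\,y\cdot(M_\mu-M)y\le\|M_\mu-M\|_{\rm tr}\,(4\tilde N+2). \tag{14}$$

*Upper bound.* Fix $\eta'>0$, and choose a normalized $\xi$ with boundedly many $\tilde N$ quanta and $\langle\mathcal Q\rangle\le\rho-1+\eta'$. By (13) and (14), the state $\Psi=\varphi_\mu\xi+gR_\mu Y\varphi_\mu\xi$ has energy at most $E_d+(\rho-1+\eta')\omega+o(\omega)$.

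In this state, $\nu_0$, $\nu_1$ and $\sum_{j\ne0,1}\nu_j$ differ from their classical values at $z_\mu$ by quantities whose moments of order $2p$ are $O(\omega^p)$, for every $p$. These classical values tend to $1/2$, $1/2$ and $0$. The weight of $\Psi$ outside the dimer region is therefore smaller than every power of $\omega$. Projecting on that region changes the energy by $o(\omega)$.

*Lower bound near the minimum.* Let $N_*$ be the number operator shifted by $z^{(0)}/\sqrt\omega$, so that
$$\omega N_*=\omega N+1-\sqrt{\omega/2}\,(x_1-x_0),\qquad \omega\tilde N\le2\omega N_*+2\|z_\mu-z^{(0)}\|^2 .$$
Take $\Psi=\varphi_\mu\xi+\Psi^\perp$ supported in $\omega N_*\le\varepsilon'$, where $\Psi^\perp$ is electronically orthogonal to $\varphi_\mu$. Both components have this support property.

Given a small $\eta'$, we can therefore choose $\varepsilon'$ so that $g|\langle\Psi^\perp,Y\Psi^\perp\rangle|\le\frac{\eta'}4\|\Psi^\perp\|^2$ for $(\mu,\omega)$ near $(1,0)$. Also $A\ge1/2$ on $\varphi_\mu^\perp$. Completing the square in $\Psi^\perp$ gives
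$$\langle H-E_d\rangle_\Psi\ge\Big\langle\omega\tilde N-\frac{g^2}{1-\eta'}\,y\cdot M_\mu y\Big\rangle_\xi+\frac{\eta'}4\|\Psi^\perp\|^2 .$$
Using $g^2=\mu\omega/2$ and (14), we obtain
$$\langle H-E_d\rangle_\Psi\ge\omega\big\langle\mathcal Q-C\eta'(\mathcal Q+1)\big\rangle_\xi+\frac{\eta'}4\|\Psi^\perp\|^2, \tag{15}$$
with $C$ independent of $\eta'$.

*Lower bound on the rest of the dimer region.* Let $f(\nu)=\min\{(\|\nu-\nu^{(0)}\|_1-\varepsilon)_+,\,1\}$. This function vanishes on the dimer region and is bounded away from zero near all other points of $\mathcal Z$. By Lemma 1 and (6), there is $c_1>0$ such that, for $\mu$ near $1$,
$$U_\mu(z)+f(|z|^2)^2\ge c_1\big(\|z-z^{(0)}\|^2-\varepsilon'/4\big).$$
Lemma 2 applies to this inequality. Since $1+\omega N\le C(1+\omega N_*)$, it yields $H+f(\nu)^2\ge c_1\varepsilon'/8$ on states with $\omega N_*\ge\varepsilon'/2$.

Choose smooth functions $\chi_1,\chi_2$ of $\omega N_*$ with $\chi_1^2+\chi_2^2=1$, supported in $\omega N_*\le\varepsilon'$ and $\omega N_*\ge\varepsilon'/2$ respectively. The localization error is $O(\omega^2)$, because $H$ changes $N_*$ by at most one.

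The Schur test gives $\|[f,\omega N_*]\|\le C\omega$. Writing $\chi_2-1$ as a Fourier integral then gives $\|[f,\chi_2]\|\le C\omega$. For $\Psi$ in the dimer region, $f\Psi=0$, so $\|f\chi_2\Psi\|\le C\omega\|\Psi\|$. Therefore
$$\langle\Psi,H\Psi\rangle\ge\langle\chi_1\Psi,H\chi_1\Psi\rangle+\frac{c_1\varepsilon'}8\|\chi_2\Psi\|^2-C\omega^2\|\Psi\|^2 .$$
Apply (15) to $\chi_1\Psi$ and use the min-max principle. The first two levels of $H_d$ are at least $E_d+(\rho-1-C\eta')\omega-o(\omega)$ and $E_d+(2\rho-1-C\eta')\omega-o(\omega)$. Letting $\eta'\to0$ completes the proof. ∎

### D. The band and the self-trapping line

It suffices to prove the asymptotic statements along sequences of parameters on which $\mu$ converges.

*Proof of Theorem 2.* We first show that
$$\ell_1(H_d)\ge-\mu\omega+\min\{\omega,\ \rho\omega+1-\mu\}-o(\omega). \tag{16}$$
If $\mu\to1$, Lemma 6 gives $\ell_1(H_d)=1-\mu+(\rho-1)\omega+o(\omega+|1-\mu|)$, which implies (16).

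If $\mu$ stays below $1$, use
$$H_\mu=\sqrt\mu\,H_1+(1-\sqrt\mu)(K+\omega N), \tag{17}$$
where $H_\mu$ is the Hamiltonian at coupling $\mu$ and the given $\omega$. On the dimer region, $H_1\ge-C\omega$ by Lemma 6, and $\omega N\ge1-\varepsilon$. Hence $H_d\ge c>0$, and (16) holds again.

Lemma 4 gives
$$\ell_1(H_f(k))\ge-\mu\omega+\min\{k^2,\omega\}-2\eta'\omega-o(\omega).$$
Insert this and (16) in (10), and let $\eta'\to0$. This proves the lower bound in (2).

Lemma 5 gives the upper bounds corresponding to $k^2$ and $\omega$. The third entry in (2) matters only when $\mu-1=O(\omega)$. In that case its upper bound follows from Lemma 6 and (10). ∎

To control the mass we use a consequence of analytic perturbation theory [16]. The difference $H(k+\kappa)-H(k)$ is bounded relative to $(1+\omega N)^{1/2}$, with constant $C|\kappa|$. If $E(k)$ is simple and separated from the remaining spectrum by $c\omega$, it is therefore analytic in a disc of radius $c'\omega$ and varies there by $O(\omega)$. Cauchy's estimate gives $|E'''|\le C\omega^{-2}$.

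Also, a second difference with step $e^{-c/(3\omega)}$ shows that, on an interval around a given point,
$$|F|\le e^{-c/\omega}\ \text{ and }\ |F'''|\le C\omega^{-2}\quad\Longrightarrow\quad|F''|\le e^{-c''/\omega}\ \text{at that point}. \tag{18}$$

*Proof of Theorem 3(a).* Choose $\varepsilon$ so that Lemma 4 holds with $\eta'=\eta/8$. Consider $|k|\le s\sqrt\omega$, with $s^2\le\eta/8$. Lemma 5, Eq. (16) and Lemma 4 give, respectively,
$$E(k)\le-\mu\omega+\eta\omega/8+o(\omega),$$
$$\ell_1(H_d)\ge-\mu\omega+\eta\omega-o(\omega),$$
$$\ell_2(H_f(k))\ge-\mu\omega+(1-\eta/4)\omega .$$
By (10), $E(k)$ is a simple eigenvalue with a gap of at least $\eta\omega/2$.

Apply Lemma 3 with $q=d$. On the dimer regions and on $\{d>\varepsilon\}$ we have $H-E(k)\ge c\omega$, so the corresponding parts of the eigenvector are exponentially small. Consequently $E_f(k):=\ell_1(H_f(k))$ satisfies
$$0\le E_f(k)-E(k)\le e^{-c/\omega}. \tag{19}$$
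This eigenvalue is also simple, with a gap of order $\omega$.

At $k=0$, apply Lemma 4 to the free part of the eigenvector, now with arbitrarily small $\eta'$ and a correspondingly small $\varepsilon$. Since $E(0)\le-\mu\omega+o(\omega)$, that part has $\langle N\rangle\le\eta'/(1-\eta')+o(1)$. Hence $Z(0)\to1$.

For the mass, let $K_0$ and $\nabla_0$ denote $K$ and $\nabla$ at $k=0$, and put $\mathcal A=H_f(0)-E_f(0)+\omega$. We have $\mathcal A\ge\omega$ and $E_f(0)\le0$, so Lemma 4 gives $\mathcal A\ge c(K_0+\omega N+\omega)$. Before compression,
$$H(k)-H(0)=(1-\cos k)(2-K_0)-i\sin k\,\nabla_0+V(k)-V(0).$$
Here $\nabla_0^\dagger\nabla_0\le4K_0$, and $V(k)-V(0)$ is bounded relative to $(N+1)^{1/2}$ with constant $C|k|g$. For complex $|k|\le\sqrt\omega$ it follows that
$$\big\|\mathcal A^{-1/2}\big(H_f(k)-H_f(0)\big)\mathcal A^{-1/2}\big\|\le C|k|/\sqrt\omega .$$
After reducing $s$, the resolvent expansion on a circle of radius $c\omega$ around $E_f(0)$ converges for $|k|\le s\sqrt\omega$.

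The functions $p\mapsto E_f(\sqrt\omega\,p)/\omega+\mu$ are thus analytic and uniformly bounded on $|p|<s$. By (2) and (19), they converge to $p^2$ for real $p$. Vitali's theorem gives $E_f''(k)=2+o(1)$ for $|k|\le s\sqrt\omega/2$. By (18) and (19), the same holds for $E''(k)$. In particular, $m^*/m\to1$.

Complex conjugation shows that $E$ is even, so $k=0$ is its only minimum in this interval. Outside the interval, (2) gives $E(k)\ge E(0)+c\omega$. ∎

*Proof of Theorem 3(b).* Choose $\varepsilon$ so that Lemma 4 holds with $\eta'=\eta/4$. For sufficiently small $\delta$ and $\mu\le1+\delta$, Lemma 6 and (10) give
$$E(k)\le\ell_1(H_d)\le-(\mu+\eta/2)\omega .$$
For $\mu\ge1+\delta$, the dimer with coherent phonons has energy $1-\mu$. Lemma 5 then gives $E(k)\le1-\mu+\omega$, so again $E(k)\le-(\mu+\eta/2)\omega$.

By Lemma 4, $H(k)-E(k)\ge\eta\omega/4$ on the free region, and $H(k)-E(k)\ge\varepsilon/4$ on $\{\varepsilon/2<\omega N<3\varepsilon/2\}$. Lemma 3 with $q=\omega N$ shows that the free part of every normalized eigenvector at $E(k)$ is exponentially small. Since $\Omega$ lies in the free region, $Z(k)\le e^{-c/\omega}$.

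Now let $\mu\le1+\delta$. Equation (10) and Lemmas 4 and 6 give $\ell_2(H(k))\ge\ell_1(H_d)+c\omega$. Thus $E(k)$ is simple, with a gap of order $\omega$, for every $k$. By Lemma 3 with $q=d$, its eigenvector is exponentially close to its dimer part, and
$$0\le\ell_1(H_d)-E(k)\le e^{-c/\omega}.$$
The level $\ell_1(H_d)$ does not depend on $k$. This bounds the bandwidth, and (18) bounds $E''(k)$. ∎

### E. Arbitrary phonon frequency

*Proof of Theorem 4.* Theorem 2 gives $H_1\ge-C\omega$ for small $\omega$. Since $H_1\ge-8$ always, this bound holds for all $\omega$ with a larger absolute constant.

Let $\langle H\rangle\le0$. If $\mu<1$, Eq. (17) gives $(1-\sqrt\mu)\langle N\rangle\le C$. For any $\mu$, Eq. (8) gives $\omega\langle N\rangle\le8g\langle N\rangle^{1/2}$, that is, $\langle N\rangle\le64\alpha^2$.

Finally, if $\langle H\rangle\le1-\mu<0$, Eq. (8) gives $8g\langle N\rangle^{1/2}\ge\mu-1$. The lower bound follows from $1/g^2=4\alpha^2/\mu^2$. ∎

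## IV. CONCLUSIONS

The two-site estimate $\lambda_c=1/4$ of Ref. [5] is the exact static threshold of the infinite optical SSH chain. The absence of static polarons without hopping inversion, observed there numerically, is also exact. Quantum fluctuations shift the threshold to
$$\lambda_c=\tfrac14+\tfrac14\sqrt{\sqrt5-2}\;\frac{\omega}{t}+o(\omega/t)\approx0.25+0.1215\,\frac{\omega}{t}.$$
The change from the bare mass to an exponentially large one takes place within a window of width $o(\omega/t)$ in $\lambda$.

The criterion for a multiphonon polaron cannot be expressed through $\lambda$ alone. By Theorem 4, if $\lambda$ stays away from $1/4$, the phonon number diverges exactly when $\lambda>1/4$ and $\alpha\to\infty$. This is the same pair of conditions that Ref. [5] proposed for the Holstein model.

Some questions remain open. We have not located the minimum of the exponentially narrow band. Theorem 3 therefore gives only a lower bound for the momentum transition of Ref. [7]: in the units of that work, it cannot occur below $1+(\rho-o(1))\,\omega/t$. Exponential band narrowing is proved only in a fixed interval of couplings above threshold, and higher dimensions are not treated. Finally, since static self-trapping always inverts a hopping integral, nonlinear terms in the coupling will matter when the trapped phase is compared with real materials.
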